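# The Power of Collision Detection in Radio Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much time collision detection can save in undirected multi-hop radio networks. It has been known since the work of Bar-Yehuda, Goldreich and Itai [1991] that one round with collision detection can be emulated by $O(\log^2 n)$ rounds without it. For tasks such as broadcast, most or all of this cost can be amortized over the execution. We prove that in general no amortization is possible. The greedy maximal independent set defined by a given $\chi$-coloring can be computed in $\chi$ rounds with collision detection, but needs $\Omega(\chi\log^2 n)$ rounds without it, for all $6\le\chi\le n^{1/8}$. The lower bound holds even with known topology, shared randomness, spontaneous transmissions and packets of unbounded size.

We also give a matching simulation in terms of the maximum degree $\Delta$. Every $T$-round protocol with collision detection can be simulated without it in $O(T\log^2\Delta+\log\Delta\log n)$ rounds, with high probability. If the topology is known, $O(T\log^2\Delta)$ rounds suffice deterministically.

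## 1 Introduction

When several neighbors of a radio node transmit together, the node receives none of their packets. The theory of radio networks has two standard models, which differ in whether the node can tell this event from silence. A basic question is how far apart these models are.

The question has mostly been studied one task at a time. Ghaffari, Haeupler and Khabbazian [GHK] showed that with collision detection, a message can be broadcast in a network of diameter $D$ in $O(D+\log^6 n)$ rounds. For broadcast, however, other resources can stand in for collision detection. Knowledge of the topology gives $O(D+\log^2 n)$ rounds [GPX], and spontaneous transmissions give $O(D\log n/\log D+\operatorname{polylog} n)$ rounds [CD].

For arbitrary tasks, the standard method is to emulate each round separately, at a cost of $O(\log^2 n)$ rounds [BGI91]. This is optimal for a single round [ABLP], but it looks wasteful for a long protocol. One of the two logarithms serves only to make every node succeed in every round. Efficient algorithms, starting with the Decay broadcast [BGI92], typically pay for this once, in an additive term.

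We show that both logarithms must sometimes be paid in every round, whichever of the above resources are available.

### 1.1 Model and Problem Statements

The network is a connected undirected graph with at most $n$ nodes and maximum degree at most $\Delta$, where $\Delta\ge2$. All nodes start together and know $n$ and $\Delta$. In each round, each node transmits a packet or listens. Any node may transmit at any time, that is, *spontaneous transmissions* are allowed.

A listener with exactly one transmitting neighbor receives that neighbor's packet. *With collision detection*, every other listener learns whether it had no transmitting neighbor or at least two. *Without collision detection*, these two cases look the same. Transmitters get no feedback. In the *known topology* setting, each node knows the whole graph and its own place in it. Logarithms are to base 2. High probability means probability at least $1-n^{-\gamma}$, for any desired constant $\gamma$.

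**Simulation:** A protocol *simulates* a protocol $\mathcal P$ if, on every input, each node learns everything that it would observe in $\mathcal P$. The *overhead* is the ratio of the two running times.

**Greedy MIS:** The graph comes with a proper coloring using colors from $\{1,\dots,\chi\}$. Each node knows its color and has one private input bit, which says whether it is a *candidate*. The greedy maximal independent set of the candidates is defined by induction on the colors: a node *joins* if and only if it is a candidate and none of its neighbors of smaller color joins. Each node must output whether it joins.

With collision detection, this problem takes $\chi$ rounds. In round $i$, the candidates of color $i$ that have so far observed only silence join and transmit. This protocol is deterministic and needs no knowledge of the graph. It ignores the contents of packets, so it also runs in the beeping model [CK].

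### 1.2 Our Results

The main result is the following lower bound.

**Theorem 1.1.** *There is a constant $\varepsilon>0$ with the following property. For all sufficiently large $n$ and every integer $6\le\chi\le n^{1/8}$, there is a $\chi$-colored network with at most $n$ nodes and diameter at most $4$ in which Greedy MIS needs more than $\varepsilon\chi\log^2 n$ rounds without collision detection. Precisely, every algorithm that uses at most this many rounds succeeds with probability at most $n^{-\varepsilon}$ on some input. This holds even if nodes know the topology and the coloring, share random bits, and send packets of unbounded size.*

The second result is a general simulation that matches it.

**Theorem 1.2.** *Every $T$-round protocol with collision detection can be simulated without collision detection in $O(T\log^2\Delta+\log\Delta\log n)$ rounds, with high probability, in unknown topology. In known topology, there is a deterministic simulation with $O(T\log^2\Delta)$ rounds. Both simulations send only packets of the original protocol and packets of $O(1)$ bits.*

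**Corollary 1.3.** *For all sufficiently large $\Delta\le n$ and all $6\le T\le\Delta^{1/8}$, the optimal worst-case overhead of removing collision detection from a $T$-round protocol is $\Theta(\log^2\Delta)$ in known topology. The same holds in unknown topology whenever $\log n=O(T\log\Delta)$. In particular, for general networks ($\Delta=n$) it is $\Theta(\log^2 n)$ in both settings.*

The lower bound in the corollary is Theorem 1.1 with $\Delta$ in place of $n$.

Theorem 1.1 shows that round-by-round emulation is optimal in general networks. We know of no published lower bound above $\Omega(\log n)$ on the randomized overhead for long protocols, and of no growing one with known topology and unbounded packets. The theorem also complements the observation in [GHK] that collision detection can replace knowledge of the topology for broadcast. In the other direction, knowledge of the topology recovers no more than a constant factor of the worst-case loss.

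The theorem has two limitations.

- It concerns the worst case over tasks, and gives no new lower bound for broadcast itself. The greedy order matters too, since an arbitrary maximal independent set can be found in polylogarithmic time [Dav].
- The length of the protocol is at most a small power of $n$. Some bound on the length is necessary, because with unbounded packets all inputs can be collected and distributed in $O(n)$ rounds. We have not optimized the exponent $1/8$, and we do not settle the overhead for longer protocols with small packets.

The proofs have three ingredients.

**(A)** The first is a network in which collision detection selects one of polynomially many groups of nodes in a single round. Without collision detection, a node that has not been told of its selection cannot make itself heard, because nodes of other groups transmit over it.

**(B)** The second is a *referee* that follows an arbitrary execution while reading few input bits. It turns the round lower bound into a counting argument about decision trees.

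**(C)** The third is a test for silence that sometimes gives no answer but never gives a wrong one. It lets nodes simulate a protocol at their own pace.

### 1.3 Related Work

**Collision Detection:** Bar-Yehuda, Goldreich and Itai [BGI91] emulate one step of collision detection in $O(\log\Delta\log(1/\delta))$ rounds, with error probability $\delta$ per node. A union bound gives overhead $O(\log\Delta\log(nT))$, which Theorem 1.2 improves when $\Delta$ is small. Alon, Bar-Noy, Linial and Peleg [ABLP] construct networks in which $\Omega(\log^2 n)$ rounds pass before every node has received a packet. Their theorem is our starting point. Schneider and Wattenhofer [SW] compare the two models on several specific tasks. Efremenko, Kol, Paramonov and Saxena [EKPS] compare different kinds of channel feedback in single-hop networks.

**Broadcast:** Without collision detection, broadcast needs $\Omega(D\log(n/D))$ rounds if the topology is unknown and spontaneous transmissions are forbidden [KM]. Haeupler and Wajc [HW] and Czumaj and Davies [CD] beat this bound using spontaneous transmissions. The latter algorithm takes $O(D)$ rounds when $D$ is polynomial in $n$. So in that range, broadcast does not separate the two models.

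**Simulation over Noisy Channels:** The closest results in spirit ask whether the cost of correcting noise can be amortized. Rajagopalan and Schulman [RS] achieve overhead $O(\log\Delta)$ in wired networks, and Braverman, Efremenko, Gelles and Haeupler [BEGH] prove a nearly matching lower bound. For noisy radio networks, Censor-Hillel, Haeupler, Hershkowitz and Zuzic [CHHZ] give simulations based on local synchronization. Efremenko, Kol and Saxena [EKS] prove an $\Omega(\log n)$ lower bound on the overhead in that model. Our channel has no noise.

**Ideas Used Here:** Our hard instance is a form of pointer chasing [NW], as is that of [BEGH]. Each pointer is encoded using the one-witness-per-OR inputs familiar from lower bounds for AND-OR trees [SaW]. The test in (C) applies the Echo procedure of Kowalski and Pelc [KP], with the helper chosen by Decay [BGI92]. We combine it with a synchronizer in the style of Awerbuch [Awe]. Its analysis follows delays backwards in time, like the blaming chains of [CHHZ] and the backwards analysis of [GHK].

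## 2 The Lower Bound

This section proves Theorem 1.1. Section 2.1 explains the obstacles, and Section 2.2 states the result of [ABLP] that we need. Section 2.3 defines the hard instance. Sections 2.4 and 2.5 define and analyze the referee.

### 2.1 Challenges in Adding Up the Cost of Rounds

Placing many copies of the network of [ABLP] in a row does not add up their costs, for two reasons.

The first is that an algorithm need not wait for the last node of each copy. Decay reaches any particular node in $O(\log n)$ expected rounds, and only a few nodes take much longer. We therefore make each step depend on polynomially many nodes at once. These nodes lie in separate *blocks*. Every block except two contains one witness, and the next step depends on which two blocks have none. A block whose witness is late looks like a block with no witness.

The second reason is that edges are undirected. A node that is hard to reach can volunteer its input, either in advance or while it is waiting. We therefore prepare many possible sets of witnesses for each step, called *columns*, of which only one turns out to matter. There are too many columns to report in advance. The remaining danger is that the algorithm, once it knows the relevant column, silences all the others. We prevent this by giving corresponding nodes of different columns almost the same neighborhood.

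### 2.2 A Black-Box Tool

Write $[s]=\{1,\dots,s\}$. A set $A$ *isolates* a set $S$ if $|A\cap S|=1$.

**Lemma 2.1 (Alon, Bar-Noy, Linial and Peleg [ABLP]).** *There is a constant $\alpha>0$ such that, for every sufficiently large $s$, there are nonempty sets $S_1,\dots,S_s\subseteq[s]$ with the following property. For every collection of at most $\alpha\log^2 s$ subsets of $[s]$, some $S_j$ is isolated by no member of the collection.*

### 2.3 The Hard Instance

Set
$$m=\Big\lfloor\frac{\chi-1}{5}\Big\rfloor,\qquad s=\lfloor n^{1/208}\rfloor,\qquad \tau=\Big\lfloor\frac{\alpha}{2}\log^2 s\Big\rfloor,\qquad N=m^2s^8,$$
and fix sets $S_1,\dots,S_s$ from Lemma 2.1. Since $m\ge\chi/10$, we have $m\tau=\Omega(\chi\log^2 n)$.

There are $N$ *left blocks* and $N$ *right blocks*. A *pointer* is a set consisting of one left block and one right block, so there are $N^2$ pointers. Below, $x$ and $x'$ range over pointers, $b$ ranges over blocks, and $j,k$ range over $[s]$.

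> **The Network.** There are $m$ stages. Stage $t$ has the following five layers, colored $5t-4,\dots,5t$ in this order.
>
> 1. *Selectors* $(x,k)$. For $t\ge2$, selector $(x,k)$ is adjacent to leader $b$ of stage $t-1$ for every $b\notin x$.
> 2. *Agents* $(x,b,j)$. Agent $(x,b,j)$ is adjacent to selector $(x',k)$ whenever $x'\ne x$ and $k\in S_j$.
> 3. *Collectors* $(b,k)$. Collector $(b,k)$ is adjacent to agent $(x,b,j)$ whenever $k\in S_j$.
> 4. *Inverters* $(b,k)$. Inverter $(b,k)$ is adjacent to collector $(b,k)$.
> 5. *Leaders* $b$. Leader $b$ is adjacent to all inverters $(b,k)$.
>
> One more node, the *root*, has color $5m+1$ and is adjacent to all other nodes except the agents.

Nodes other than agents are called *core nodes*. All neighbors of an agent are core nodes. The coloring is proper, and every node is within distance 2 of the root. A stage has at most $9N^3s$ nodes, so the total number of nodes is at most $mN^3s^2=m^7s^{26}\le n$.

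We group the agents in two ways.

- *Column* $(t,x)$ consists of the agents $(x,b,j)$ of stage $t$, for all $b$ and $j$.
- *Class* $(t,b,j)$ consists of the agents $(x,b,j)$ of stage $t$, for all $x$.

Thus a class has exactly one agent in each column of its stage.

An assignment of input bits to a column is *legal* if, for some pointer $h$, the column has no candidate in the two blocks of $h$ and exactly one candidate in each other block. We call $h$ the *hole* of the assignment. There are $N^2s^{2N-2}$ legal assignments.

> **The Input Distribution.** Each column independently receives a uniformly random legal assignment. Independently, a pointer $w_0$ is chosen uniformly. Selector $(x,k)$ of stage 1 is a candidate if and only if $x=w_0$. All other core nodes are candidates.

For $t=1,\dots,m$, let $w_t$ be the hole of column $(t,w_{t-1})$.

**Lemma 2.2.** *Leader $b$ of stage $t$ joins if and only if $b\in w_t$.*

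*Proof.* Suppose that the selectors of stage $t$ that join are exactly those with pointer $w_{t-1}$. This is true for $t=1$.

Since every $S_j$ is nonempty, each agent of stage $t$ outside column $(t,w_{t-1})$ is adjacent to a selector that joins. No agent of that column is. So the agents that join are exactly the candidates of that column.

If $b\in w_t$, no agent of block $b$ joins. Then all collectors of the block join, none of its inverters does, and its leader joins. If $b\notin w_t$, some agent $(w_{t-1},b,j)$ joins. For $k\in S_j$, collector $(b,k)$ then stays out, inverter $(b,k)$ joins, and the leader stays out.

Finally, selector $(x,k)$ of stage $t+1$ joins if and only if no leader $b\notin x$ of stage $t$ joins, that is, if and only if $x=w_t$. This continues the induction. ∎

The next lemma collects what we need about communication in this network. Fix an execution and a stage $t$. Let $A(b,r)$ be the set of all $k$ such that, in round $r$, collector $(b,k)$ or some selector $(x',k)$ of this stage transmits. Define $A_x(b,r)$ in the same way, but counting only selectors with $x'\neq x$.

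**Lemma 2.3.**

*(a) If agent $(x,b,j)$ receives a packet in round $r$, then $A_x(b,r)$ isolates $S_j$.*

*(b) For each $b$ and $r$, we have $A_x(b,r)=A(b,r)$ for all but at most $s$ pointers $x$.*

*(c) If three agents of a class transmit, then every node adjacent to any agent of that class has at least two transmitting neighbors.*

*Proof.* The neighbors of agent $(x,b,j)$ are the collectors $(b,k)$ and the selectors $(x',k)$ with $k\in S_j$ and $x'\ne x$. If exactly one of them transmits, then its index $k$ is the only element of $S_j\cap A_x(b,r)$. This proves (a).

If $k\in A(b,r)\setminus A_x(b,r)$, then $(x,k)$ is the only transmitting selector with index $k$. For each $k$, this happens for at most one $x$. This proves (b).

A node adjacent to some agent of a class is adjacent to all but at most one of the agents of that class. This proves (c). ∎

### 2.4 The Referee

Fix a deterministic algorithm without collision detection that runs for $m\tau$ rounds. Divide these rounds into $m$ *epochs* of $\tau$ rounds each.

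The referee is a device for the analysis. It knows the network and the algorithm, and it reads input bits as needed to compute the histories of all core nodes, round by round. Given the transmissions of the core nodes so far, it can compute the state of any agent for either value of that agent's input bit. For the true value, this is the true state of the agent.

The referee keeps each column in one of three conditions.

- A *closed* column has had none of its bits read. Initially all columns are closed.
- An *open* column has had all of its bits read.
- At most one column is *current*. Its bits are read individually.

The following procedure is applied to a class and to a property of its agents. For each agent, the property must be a function of its input bit that the referee already knows.

> **Scan.** Call an agent of the class *eager* if its column is closed and it has the property for at least one value of its bit.
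>
> - If there are at most $s^3$ eager agents, open all their columns. The scan is then called *exhaustive*.
> - Otherwise, open the columns of the first $s^3$ eager agents, in a fixed order. Abort unless at least $s^2/4$ of these agents actually have the property.

The referee handles each epoch in three steps.

> **The Referee in Epoch $t$.**
>
> **Step 1: Preparation.** For each class of stage $t$ and each round $r$ of epoch $t$, scan the class for the property "the agent would transmit in round $r$ if it received nothing in the earlier rounds of epoch $t$".
>
> **Step 2: Hand-over.** Learn $w_{t-1}$. For $t=1$, do this by reading the bits of the selectors. For $t\ge2$, do it by opening the current column. If column $(t,w_{t-1})$ is open, abort. Otherwise make it the current column, and write $w=w_{t-1}$.
>
> **Step 3: The rounds.** For each round $r$ of the epoch, in order:
>
> (i) Scan every class of every stage for the property "the agent transmits in round $r$".
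>
> (ii) Compute what each core node does and observes in round $r$.
>
> (iii) For all $b$ and $j$ such that $A(b,r)$ or $A_w(b,r)$ isolates $S_j$, read the bit of agent $(w,b,j)$ of the current column. These sets refer to stage $t$.

Step 1 takes place before the referee learns which column will be current. This order is what makes an abort in Step 2 unlikely.

### 2.5 The Analysis

We first check that the referee can follow the execution.

**Lemma 2.4.** *As long as it has not aborted, the referee has enough information to perform Step 3(ii) correctly.*

*Proof.* By induction, the referee knows the histories of the core nodes before round $r$, and hence their actions in round $r$. We claim that for every class, the referee either knows the actions of all its agents in round $r$, including their packets, or knows three of its agents that transmit.

The claim suffices. By Lemma 2.3(c), a core node adjacent to a class of the second kind receives nothing. For every other core node, the actions of all neighbors are known.

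To prove the claim, fix a class. If its scan in Step 3(i) was not exhaustive, the referee knows at least $s^2/4\ge3$ transmitters in it. So assume that this scan was exhaustive. Then the agents of the class in closed columns listen, and the actions of those in open columns are known. This leaves at most one agent, namely agent $(w,b,j)$ of the current column, in the case that the class is $(t,b,j)$. If its bit has been read, we are done.

Otherwise, by Step 3(iii), in every earlier round $r'$ of this epoch,
$$\text{neither } A(b,r') \text{ nor } A_w(b,r') \text{ isolates } S_j. \tag{1}$$
By Lemma 2.3(a), agent $(w,b,j)$ has received nothing in this epoch. Consider the scan that Step 1 made for this class and round $r$.

**Case (A): That scan was exhaustive.** Column $(t,w)$ was still closed after Step 1, so agent $(w,b,j)$ was not eager. Since it has received nothing in this epoch, it listens in round $r$, whatever its bit is. Thus all actions in the class are known.

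**Case (B): That scan was not exhaustive.** Then it found at least $s^2/4$ agents $(x,b,j)$ in columns that are now open, each of which transmits in round $r$ if it has received nothing in this epoch. By Lemma 2.3(b), all but at most $s\tau$ of them have $A_x(b,r')=A(b,r')$ in all earlier rounds $r'$ of the epoch. By (1) and Lemma 2.3(a), these agents have received nothing. So the referee knows at least $s^2/4-s\tau\ge3$ transmitters in the class. ∎

Next we show that scans open few columns and rarely abort. Let
$$\ell=4m\tau Ns^4 .$$

**Lemma 2.5.** *In each stage, scans open at most $\ell$ columns in total. The probability that some scan aborts is at most $ne^{-s^2/16}$.*

*Proof.* A stage has $2Ns$ classes. Each class is scanned at most $m\tau+\tau\le2m\tau$ times, and each scan opens at most $s^3$ columns. This gives the first statement. It also shows that there are at most $4m^2\tau Ns\le n$ scans altogether.

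Condition on everything that the referee has read before a given scan. This determines the eager agents. No bit of a closed column has been read, so the closed columns are still independent and uniform over the legal assignments. In such a column, a given bit is 1 with probability $(1-1/N)/s$. Each of its two values therefore has probability at least $1/(2s)$.

In a scan that is not exhaustive, the $s^3$ chosen agents lie in different columns. They have the property independently, each with probability at least $1/(2s)$. The expected number that have it is at least $s^2/2$. By a Chernoff bound, fewer than $s^2/4$ have it with probability at most $e^{-s^2/16}$. A union bound over the scans completes the proof. ∎

The last lemma says that one unread bit per block is enough to hide the hole.

**Lemma 2.6.** *Consider a deterministic procedure that adaptively reads bits of one column and outputs a list of at most $\ell$ pointers. Suppose that on every legal assignment, it leaves at least one bit unread in each block. Then, for a uniformly random legal assignment, the list contains the hole with probability at most $\ell s^2/N^2$.*

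*Proof.* Let $y$ be a legal assignment. Form $\hat y$ from $y$ by setting to 1 the first unread bit in each of the two blocks of the hole. Then $\hat y$ has exactly one 1 in every block, so it takes at most $s^{2N}$ values.

The assignments $y$ and $\hat y$ agree on every bit that the procedure reads on $y$. Hence $\hat y$ determines the whole run on $y$, including the list. Moreover, $y$ is determined by $\hat y$ together with the hole of $y$. So each value of $\hat y$ arises from at most $\ell$ legal assignments whose hole is in their list. The probability is therefore at most
$$\frac{\ell\, s^{2N}}{N^2s^{2N-2}}=\frac{\ell s^2}{N^2}.$$
∎

*Proof of Theorem 1.1.* We show that every deterministic algorithm with $m\tau$ rounds succeeds with probability at most $1/s$ under the input distribution. By fixing all random bits, the same bound holds for randomized algorithms, and hence holds for each of them on some fixed input. Since $m\tau=\Omega(\chi\log^2 n)$ and $s=n^{\Omega(1)}$, this proves the theorem.

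Run the referee, and define lists $L_0,\dots,L_m$ of pointers as follows.

- For $t<m$, let $L_t$ be the set of pointers $x$ such that column $(t+1,x)$ is open after Step 1 of epoch $t+1$.
- Consider the blocks whose leaders in stage $m$ output "join". If they form a pointer, let $L_m$ consist of this pointer. Otherwise let $L_m$ be empty.

If the referee aborts before a list is defined, that list is empty. By Lemma 2.5, each list has at most $\ell$ elements.

An abort in Step 2 of epoch $t+1$ means that $w_t\in L_t$. If the referee never aborts and the algorithm is correct, then $w_m\in L_m$ by Lemma 2.2. So the algorithm can succeed only if some scan aborts or $w_t\in L_t$ for some $t$.

We claim that $\Pr[w_t\in L_t]\le\ell s^2/N^2$ for each $t$. For $t=0$, this holds because $w_0$ is uniform and independent of $L_0$.

For $t\ge1$, condition on a run of the referee that passes Step 2 of epoch $t$, up to the end of that step. Condition also on the assignments of all columns other than the current one. The current column has not yet been read, so it is uniform over the legal assignments, and its hole is $w_t$. From this point until $L_t$ is defined, the referee is a deterministic procedure that reads bits of the current column only in Step 3(iii). It knows $L_t$ at the end, using Lemma 2.4 in the case $t=m$.

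In block $b$, this procedure reads bit $j$ only if $S_j$ is isolated by one of the sets $A(b,r)$ and $A_w(b,r)$, for $r$ in epoch $t$. There are at most $2\tau\le\alpha\log^2 s$ such sets. By Lemma 2.1, some bit of each block stays unread. Lemma 2.6 now gives the claim.

Altogether, for sufficiently large $n$, the probability of success is at most
$$ne^{-s^2/16}+(m+1)\frac{\ell s^2}{N^2}\;\le\; ne^{-s^2/16}+\frac{8m^2\tau s^6}{N}\;=\;ne^{-s^2/16}+\frac{8\tau}{s^2}\;\le\;\frac1s .$$
∎

**Remark.** The input bits are needed only because the topology is known. In our instances, the candidates induce a connected subgraph, and they can run any algorithm on it while the other nodes stay silent. So in unknown topology, the same lower bound holds for Greedy MIS with every node a candidate.

## 3 Simulating Collision Detection

This section proves Theorem 1.2. Fix a $T$-round protocol $\mathcal P$ with collision detection, together with its inputs and random bits. We may assume that the network has at least two nodes.

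### 3.1 The Algorithm

Each node $v$ keeps a counter $c(v)\in\{1,\dots,T+1\}$, initially 1. We maintain two invariants.

1. Node $v$ knows what it observes in all rounds of $\mathcal P$ before round $c(v)$. In particular, if $c(v)\le T$, it knows its own action in round $c(v)$.
2. The counters of adjacent nodes differ by at most 1.

For each residue $a$ modulo 3, define two sets of nodes.

- $C_a$ consists of the nodes $u$ with $c(u)\equiv a$.
- $X_a$ consists of the nodes $u$ that transmit in a round $r$ of $\mathcal P$ with $r\in\{c(u)-1,c(u)\}$ and $r\equiv a$. There is at most one such round $r$.

Each node knows which of these six sets contain it. The simulation is a sequence of *phases*. A phase has one *step* for each $i=1,\dots,\lceil\log\Delta\rceil+1$, and a step takes ten rounds. All nodes take part in every step, including those whose counter has reached $T+1$.

> **Step $i$ of a Phase.** Each node independently becomes a *helper* with probability $2^{-i}$.
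>
> - **Announcement (one round).** Each helper transmits six bits saying which of the six sets contain it. A node that receives a packet in this round is *lucky*.
> - **Tests (six rounds).** For each of the six sets in turn, all helpers and all members of that set transmit a one-bit packet.
> - **Replays (three rounds).** For each residue $a$ in turn, each node of $X_a$ transmits its packet from the corresponding round of $\mathcal P$.
>
> At the end of the step, a lucky node $v$ with $c(v)\le T$ and no neighbor in $C_{c(v)-1}$ records its observation for round $c(v)$ of $\mathcal P$ and increments its counter.

Subscripts are taken modulo 3.

### 3.2 The Analysis

**Lemma 3.1.** *A lucky node can decide whether to increment its counter. If it does, it can determine its observation correctly. Both invariants are preserved.*

*Proof.* A lucky node $v$ is not a helper, and it has exactly one neighbor $u$ that is a helper. Let $Y$ be one of the six sets, with $v\notin Y$. In the test for $Y$, node $v$ listens. It receives a packet if and only if it has no neighbor in $Y$ other than $u$. From the announcement, it also knows whether $u\in Y$. So $v$ learns with certainty whether it has a neighbor in $Y$.

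Let $c=c(v)\le T$. Since $v\notin C_{c-1}$, node $v$ can decide whether to increment. Suppose that it does. By invariant 2, all its neighbors have counter $c$ or $c+1$ during this step. So the increment preserves invariant 2. It also follows that the neighbors of $v$ in $X_c$ are exactly those that transmit in round $c$ of $\mathcal P$.

If $v$ itself transmits in round $c$, it has nothing to learn. Otherwise $v\notin X_c$, so $v$ knows whether it has a neighbor in $X_c$. If it has none, it records silence. If it receives a packet in the replay of $X_c$, it records that packet. In the remaining case, it records a collision. Each of these is its observation in $\mathcal P$, so invariant 1 is preserved. ∎

Say that a node is *lucky in a phase* if it is lucky in some step of that phase. This event depends only on the helper choices of the node and its neighbors in that phase.

**Lemma 3.2.** *Each node is lucky in each phase with probability at least $1/8$.*

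*Proof.* Let $d$ be the degree of the node, and consider step $i=\lceil\log d\rceil+1$. Then $p=2^{-i}$ satisfies $1/4<dp\le1/2$. The node is lucky in this step with probability $dp(1-p)^d\ge dp(1-dp)\ge1/8$. ∎

*Proof of Theorem 1.2.* By Lemma 3.1, it remains to bound the time until all counters reach $T+1$. Let $c_q(u)$ be the counter of $u$ after $q$ phases.

**Unknown Topology.** Suppose that $c_M(v)\le T$. We trace the delay backwards, defining nodes $v_M=v,\,v_{M-1},\dots,v_0$ with $c_q(v_q)\le T$.

- If $v_q$ is not lucky in phase $q$, let $v_{q-1}=v_q$.
- If it is lucky, then in a lucky step it either incremented its counter or had a neighbor with a smaller counter. In both cases we can choose $v_{q-1}$, equal or adjacent to $v_q$, with $c_{q-1}(v_{q-1})<c_q(v_q)$.

Counters are positive, so the second case occurs $k<T$ times.

For each $k$, there are at most $\binom Mk(\Delta+1)^k$ ways to choose the phases in which the second case occurs and the moves made in them. Such a choice fixes the whole sequence of nodes. It requires a specified node not to be lucky in each of the other $M-k$ phases. Phases are independent, so this has probability at most $(7/8)^{M-k}$. Hence
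$$\Pr[c_M(v)\le T]\le\sum_{k<T}\binom Mk(\Delta+1)^k\Big(\frac78\Big)^{M-k}\le\big(16(\Delta+1)\big)^T\sum_{k=0}^{M}\binom Mk\Big(\frac1{16}\Big)^k\Big(\frac78\Big)^{M-k}.$$
The last sum equals $(15/16)^M$. By a union bound over $v$, all nodes finish within $M=O(T\log\Delta+\log n)$ phases, with high probability. A phase takes $O(\log\Delta)$ rounds, which gives the first bound.

**Known Topology.** Consider a sequence of $M$ phases, and call a node *bad* if it is lucky in none of them. This event has probability at most $(7/8)^M$. It is mutually independent of the corresponding events of all nodes at distance more than 2, which leaves at most $\Delta^2$ other nodes. For some $M=O(\log\Delta)$, we have $e(7/8)^M(\Delta^2+1)\le1$. By the Lovász Local Lemma [EL], some choice of helpers then leaves no node bad.

All nodes compute the first such choice in a fixed order, and repeat this sequence of phases $T$ times. In each repetition, every unfinished node whose counter was smallest in the network at the start is lucky at some point, and so increments its counter. After $T$ repetitions, which take $O(T\log^2\Delta)$ rounds, all counters equal $T+1$. ∎
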